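# Vanishing capillarity for two-phase flows in several space dimensions: the limit need not solve the Buckley–Leverett system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study incompressible immiscible two-phase flow in a homogeneous porous medium of dimension $d\ge2$, as the capillary pressure tends to zero. We construct initial saturations that are bounded in $BV$ and converge in $L^1$, but whose solutions have no strongly convergent subsequence. None of the weak limits is a weak solution of the Buckley–Leverett system. This happens for every planar rarefaction wave on which an explicit index $\Gamma$ exceeds $1$ somewhere, and such waves exist for the usual power-law mobilities. The threshold is sharp: for waves of small amplitude with $\Gamma<1$, convergence holds for all $L^1$-convergent data with values between the two states.

## 1. Introduction

At the scale of a reservoir, capillary forces are small and are commonly dropped from the equations of two-phase flow. The result is the Buckley–Leverett model, whose physical solutions are understood as vanishing capillarity limits.

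In one dimension this point of view is well founded, even when the rock type is discontinuous. Kaasschieter [11] identified the limit for a continuous capillary pressure field. Cancès [3] showed that a jump of this field can leave behind a non-classical shock which traps oil, and Andreianov and Cancès [2] described the intermediate cases. In these results the saturation converges strongly to a weak solution of the Buckley–Leverett equation. Capillarity only decides which weak solution is reached.

In several dimensions the total velocity is an unknown, coupled to the saturation through an elliptic equation. The limit is still expected to select the physical solution, and numerical methods are designed accordingly [1]. However, no compactness of the saturation is available, and even the limit problem is hard to identify (see [7, Remark 38.4]). The closest earlier work is that of Luckhaus and Plotnikov [13], who describe the limit in a measure-valued sense and give sufficient conditions for strong convergence. Entropy solutions have also been obtained after regularizing Darcy's law [5, 6].

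The goal of this paper is to show that the missing compactness is false, and that the limit need not satisfy the Buckley–Leverett system at all. A single homogeneous rock is enough.

Let $\Omega=\mathbb R\times\mathbb T^{d-1}$, where $d\geq2$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Points are written $(x,y)$, and $e_1$ is the unit vector of the vertical $x$-axis. The oil saturation $u$ satisfies $\partial_tu+\operatorname{div}V_o=0$ and $\operatorname{div}(V_o+V_w)=0$, where
$$V_o=-\lambda_o(u)\big(\nabla p+\varepsilon\nabla p_c(u)-Ge_1\big),\qquad V_w=-\lambda_w(u)\nabla p .$$
Here $\varepsilon p_c$ is the capillary pressure and the constant $G$ measures buoyancy. Write $V_o+V_w=qe_1+v$, where $q$ is the constant flow rate at infinity, and set
$$\lambda=\lambda_o+\lambda_w,\quad c=\frac{\lambda_o}{\lambda},\quad g=\frac{\lambda_o\lambda_w}{\lambda},\quad f=qc+Gg,\quad h=Gc-\frac q\lambda,\quad \varphi'=g\,p_c'.$$
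In terms of the global pressure $P$, the problem reads
$$\partial_tu+\partial_xf(u)+\operatorname{div}\big(c(u)v\big)=\varepsilon\Delta\varphi(u),\qquad \frac{v}{\lambda(u)}+\nabla P=h(u)e_1,\qquad \operatorname{div}v=0. \tag{$\mathcal P^\varepsilon$}$$
The Buckley–Leverett system is $(\mathcal P^0)$. Let $u_0=u_\ell$ for $x<0$ and $u_0=u_r$ for $x>0$, and let $I$ be the closed interval with endpoints $u_\ell$ and $u_r$. We make two assumptions.

- **(H1)** The functions $\lambda_o$, $\lambda_w$ and $p_c'$ are real-analytic and positive on $(0,1)$.
- **(H2)** $I\subset(0,1)$, $f''$ does not vanish on $I$, and $f'(u_\ell)<f'(u_r)$.

The Brooks–Corey and van Genuchten laws satisfy (H1). By (H2), the entropy solution of $\partial_tu+\partial_xf(u)=0$ with datum $u_0$ is the rarefaction wave $R(x/t)$. Here $R=(f')^{-1}$ on $f'(I)$, extended continuously by the constants $u_\ell$ and $u_r$.

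**Definition 1.1 (solution).** A solution to $(\mathcal P^\varepsilon)$, $\varepsilon\geq0$, on a time interval is a pair $(u,v)$ such that $u$ takes its values in $I$, both $u-u_0$ and $v$ belong to $L^\infty_tL^2(\Omega)$, and the equations hold in the sense of distributions with $P(t)\in H^1_{loc}(\Omega)$. If $\varepsilon>0$, we also require $\nabla u\in L^2_tL^2(\Omega)$ and $u-u_0\in C_tL^2(\Omega)$.

The behavior as $\varepsilon\to0$ is governed by the index
$$\Gamma=-\frac{\lambda\,c'\,h'}{f''}.$$

**Theorem 1.2 (failure of the Buckley–Leverett limit).** *Assume (H1), (H2) and $\max_I\Gamma>1$, and let $T>0$. There exist $\sigma>0$ and, for all small $\varepsilon>0$, real-analytic data $u_0^\varepsilon:\Omega\to I$, monotone in $x$, with*
$$\|u_0^\varepsilon-u_0\|_{L^1(\Omega)}+\|\nabla_yu_0^\varepsilon\|_{L^1(\Omega)}\le\varepsilon^\sigma, \tag{1}$$
*for which $(\mathcal P^\varepsilon)$ has a unique solution $(u^\varepsilon,v^\varepsilon)$ on $[0,T]$. This solution is classical, and the following holds.*

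*(a) For no sequence $\varepsilon_n\to0$ does $u^{\varepsilon_n}$ converge in $L^1_{loc}((0,T)\times\Omega)$. The same is true of $u^{\varepsilon_n}(t)$ in $L^1_{loc}(\Omega)$, for each $t\in(0,T]$.*

*(b) No weak-star cluster point of $(u^\varepsilon)$ as $\varepsilon\to0$ is the saturation of a solution to $(\mathcal P^0)$, on any time interval.*

*(c) Infinitely many different cluster points are obtained by varying the family $(u_0^\varepsilon)$.*

Definition 1.1 contains no entropy condition. Statement (b) therefore says that the equations themselves are lost in the limit. The next result goes in the opposite direction.

**Theorem 1.3 (convergence).** *Assume (H1) and (H2), and let $\varsigma$ be the sign of $f''$ on $I$. Suppose that for some $k>0$, some $\Theta<1$ and all $u,w\in I$,*
$$\frac{\lambda(u)}{4k}\Big(k\big(h(u)-h(w)\big)-\varsigma\big(c(u)-c(w)\big)\Big)^2\le2\Theta\,\big|f(u)-f(w)-f'(w)(u-w)\big|. \tag{2}$$
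*Let $\beta=\max(2\Theta-1,\frac12)<1$. Then every solution to $(\mathcal P^\varepsilon)$, $\varepsilon>0$, with $t_0:=\varepsilon+\|u(0)-u_0\|_{L^1(\Omega)}<\infty$ satisfies*
$$\|u(t)-R(x/t)\|_{L^2(\Omega)}^2\le C\,t_0^{1-\beta}(t+t_0)^\beta ,$$
*where $C$ does not depend on $\varepsilon$, on $t$ or on the solution.*

### 1.1 the threshold and the usual models

**Corollary 1.4.** *Let $f''(u^\star)\neq0$, and consider rarefaction waves whose two states are close enough to $u^\star$. If $\Gamma(u^\star)>1$, the conclusion of Theorem 1.2 holds. If $\Gamma(u^\star)<1$, that of Theorem 1.3 holds.*

*Proof.* The first assertion follows from the continuity of $\Gamma$. For the second, note that at $u^\star$
$$\inf_{k>0}\frac{\lambda}{4k}(kh'-\varsigma c')^2=\max(\Gamma,0)\,|f''|<|f''|.$$
Taylor's formula then gives (2) near $u^\star$, for suitable $k$ and $\Theta$. $\square$

**Corollary 1.5.** *Let $\lambda_o=k_ou^{n_o}$ and $\lambda_w=k_w(1-u)^{n_w}$ with $n_o,n_w>1$. Theorem 1.2 applies to a nonempty open set of pairs $(u_\ell,u_r)$ in each of the following cases:*

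- *flow driven by buoyancy: $q=0$ and $G\ne0$;*
- *flow driven by injection: $G=0$, $q\neq0$, $n_o=n_w$ and $k_o\ne k_w$.*

*Proof.* We have $c'>0$ on $(0,1)$. Since $f'(0)=f'(1)=0$ and $f$ is not constant, $f''$ changes sign at some $u^\star\in(0,1)$. If $h'(u^\star)\neq0$, then $\Gamma\to+\infty$ on one side of $u^\star$, which is enough.

In the first case, $h'=Gc'\neq0$. In the second, $h'=q\lambda'/\lambda^2$ and $c'=n_ok_ok_w(u(1-u))^{n_o-1}/\lambda^2$. Thus $c''=\lambda'=0$ would force $u=1/2$, and then $k_o=k_w$. $\square$

For example, take $\lambda_o=u^2$, $\lambda_w=(1-u)^2$, $q=0$ and $G=1$. Then
$$f''=-\frac{2-3\lambda-\lambda^3}{\lambda^3},\qquad\Gamma=\frac{(1-\lambda)^2}{2-3\lambda-\lambda^3}.$$
The states $u_\ell=0.7$ and $u_r=0.3$ satisfy (H2), and $\Gamma(0.7)>2.7$. So Theorem 1.2 applies when a region containing 70% oil lies below one containing 30% oil.

### 1.2 origin of the oscillations

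Formally, a small perturbation $\tilde u$ of the fan which oscillates rapidly in $y$ creates the velocity $v_1=\lambda h'\tilde u$. Along the rays of the fan, it then obeys
$$\frac{d\tilde u}{dt}=\frac{\Gamma-1}{t}\,\tilde u .$$
If $\Gamma>1$, an arbitrarily small perturbation placed near $t=0$ grows into thin fingers of fixed amplitude.

The difficulty is to show that the fingers survive. Their transverse gradient is unbounded as $\varepsilon\to0$, and the transverse velocity they create costs one derivative in $x$. We factor out the exact linear amplification, which varies from ray to ray. The remaining loss of one derivative has a coefficient that is integrable in time, and we compensate for it with a slowly decreasing radius of analyticity.

Several ideas come from earlier work. The linear instability of immiscible displacements is classical; see [19]. Amplifying a vanishing perturbation in a singular limit is in the spirit of Grenier [8], and exploiting a self-similar instability at $t=0$ is in the spirit of Jia and Šverák [10]. Energy estimates with a decreasing radius are used, for instance, in [12]. The proof of Theorem 1.3 balances an entropy against the potential energy, as Menon and Otto [15] do for miscible flows.

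For the sharp-interface problem without capillarity, explicit fingers [9], a relaxed model [4, 16] and mixing solutions built by convex integration [14, 17] are known. These works do not describe solutions to $(\mathcal P^\varepsilon)$.

### 1.3 organization of the paper

In Section 2 we construct oscillating solutions to $(\mathcal P^\varepsilon)$, with uniform estimates. In Section 3 we let $\varepsilon$ tend to $0$ and prove Theorem 1.2. Section 4 contains the proof of Theorem 1.3.

## 2. The approximate problem

Replacing $u$ by $1-u$ changes $(f,c,\varphi,h,\lambda)$ into $(-f,-c,-\varphi,h,\lambda)(1-\cdot)$. This preserves $\Gamma$, condition (2) and the positivity of $\lambda$ and $\varphi'$. We therefore assume from now on that $f''>0$ on $I=[u_\ell,u_r]$.

### 2.1 two properties of the solutions

Square integrable gradients on $\Omega$ are orthogonal to square integrable divergence-free fields, as the Fourier transform shows. Hence, if $h_0$ depends only on $x$ and $h(u)-h_0\in L^2$, Darcy's law gives
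$$\int_\Omega\frac{v\cdot v'}{\lambda(u)}=\int_\Omega\big(h(u)-h_0\big)v_1'\qquad\text{for all divergence-free }v'\in L^2. \tag{3}$$
In particular, $v=0$ whenever $u$ does not depend on $y$.

**Lemma 2.1.** *Let $\varepsilon>0$, and let $(u,v)$ and $(\tilde u,\tilde v)$ be two solutions with the same initial datum. If $\nabla\tilde u$ and $\tilde v$ are bounded, the two solutions coincide.*

*Proof.* Using (3) for both solutions with $v'=v-\tilde v$ gives $\|v-\tilde v\|_{L^2}\le C\|u-\tilde u\|_{L^2}$. The difference of the two fluxes is therefore $-\varepsilon\varphi'(u)\nabla(u-\tilde u)$, plus a term bounded in $L^2$ by $C\|u-\tilde u\|_{L^2}$. Test the difference of the equations with $u-\tilde u$, and apply the inequalities of Young and Gronwall. $\square$

### 2.2 a smoothed fan and its amplification factor

Assume that $\max_I\Gamma>1$. Fix $\nu\in(0,\frac15]$ and $u_1<u_2$ in $I$ such that $\Gamma\ge1+5\nu$ on $[u_1,u_2]$.

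The small parameter $\tau$ will be the length scale of the initial transition, and $\delta$ the width of the fingers. We set
$$L=\log(1/\tau),\qquad \delta=1/\lceil\tau^{-1-2\nu}\rceil,\qquad\text{so that}\quad \delta L/\tau\le\tau^{2\nu}L\to0 .$$
In Sections 2 and 3, constants $C$ may depend on $T$, $d$ and the fixed functions and states. They never depend on $t,\tau,\varepsilon$, or on the parameters $r,\theta$ introduced below.

Let $\rho(z)=1/(1+e^{-z})$, and define
$$a(z)=f'(u_\ell)+\alpha_-\rho(z+2L)+\alpha_0\rho(z)+\alpha_+\rho(z-2L),$$
where $\alpha_-=f'(u_1)-f'(u_\ell)$, $\alpha_0=f'(u_2)-f'(u_1)$ and $\alpha_+=f'(u_r)-f'(u_2)$. Put
$$U=(f')^{-1}(a),\qquad X(t,z)=\tau z+t\,a(z),\qquad J=X_z=\tau+ta',\qquad A=\frac{J_t}J=\frac{a'}J .$$
The function equal to $U(z)$ at $x=X(t,z)$ is a smooth planar solution to $(\mathcal P^0)$.

With $M=4+2\max_I|\Gamma|$ and $J_T=J(T,\cdot)$, we define
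$$\chi(z)=\rho(z-L)+\rho(-z-L),\qquad\gamma=\Gamma(U)-1+M\chi,\qquad\omega=J_T\Big(\frac J{J_T}\Big)^{\gamma}.$$
Then $\omega_t=\gamma A\omega$. Where $\chi$ is negligible, $\omega$ is the linear amplification factor. The term $M\chi$ keeps the exponent positive in the rest of the fan.

**Lemma 2.2.** *There exist $r_0>0$ and $K_0\geq1$ such that, for small $\tau$ and $0\le t\le T$, the functions above are holomorphic in the strip $S=\{|\operatorname{Im}z|<3r_0\}$ and have the following properties there.*

*(i) $U$ takes its values in a fixed compact set near which $f,c,h,\varphi,\lambda,1/\lambda$ and $1/f''$ are holomorphic. Moreover, $\operatorname{Re}\gamma\ge3\nu$ and $|\gamma|\le K_0-1$.*

*(ii) Each function $B$ among $a'$, $J$, $\chi$, $1+\gamma$ and $\varphi'(U)$ satisfies $|\arg B|\le\frac1{10}$ and $|B_z|\le C|B|$.*

*(iii) One has $\tau/C\le|J|\le C$, $|A|\le C/(t+\tau)$, and*
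$$\frac{\tau^{K_0}}C\le|\omega|\le C,\qquad\Big|\frac\omega J\Big|\le Ct^{\nu-1},\qquad\Big|\frac{\omega_z}\omega\Big|\le CL,\qquad|\omega(0,\cdot)|\le C\tau^{3\nu}.$$

*Proof.* For $|\operatorname{Im}z|\le1$ we have $|\rho|\le1$, $|\rho'/\rho|=|\rho(-z)|\le1$ and $|\rho''/\rho'|=|\tanh(z/2)|\le1$. The arguments of $\rho$ and $\rho'$ are thus at most $|\operatorname{Im}z|$ in modulus. Taking positive combinations, we get $|\arg B|\le|\operatorname{Im}z|$ and $|B_z|\le2|B|$ for $B=a',J,\chi$. We also see that $|J|$ is comparable to $\tau+t|a'|$.

Since $a'$ is uniformly bounded, $a(z)$ lies within $C|\operatorname{Im}z|$ of $f'(I)$. Hence $U$ and $\gamma$ are holomorphic in a fixed strip, where they and their derivatives are uniformly bounded.

For real $z$ with $|z|\le L$,
$$a(z)=a_*(z)+O(\tau),\qquad a_*(z):=f'(u_1)+\alpha_0\rho(z), \tag{4}$$
so that $\gamma\ge4\nu$. For real $z$ with $|z|\geq L$, we have $\chi\ge\frac12$ and so $\gamma\ge1$. Taking $r_0$ small gives (i) and (ii).

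Finally, $J/J_T$ has a bounded argument, and $\max(t,\tau)/C\le|J/J_T|\le C$. Together with (i) and the identity $\omega/J=(J/J_T)^{\gamma-1}$, this gives (iii). For the last bound, note that $|\omega(0,\cdot)|\le C|J_T|^{1-3\nu}\tau^{3\nu}$. $\square$

We look for a solution depending only on $t$, $x$ and the first transverse coordinate, still denoted by $y$. In the variables $x=X(t,z)$ and $y=\delta Y$, with $Y\in\mathbb T$, we write
$$u=U+\omega\zeta,\qquad v_1=\omega\Psi_Y,\qquad v_2=-\omega\,\mathcal D\Psi,\qquad\text{where}\quad\mathcal D=\frac\delta J\Big(\partial_z+\frac{\omega_z}\omega\Big). \tag{5}$$
The other components of $v$ vanish. The unknown $\zeta$ is even in $Y$, and $\Psi$ is odd. Since $\omega\mathcal D\Psi=\delta\,\partial_x(\omega\Psi)$, the field $v$ is divergence-free.

We write $\langle\cdot\rangle$ for the mean in $Y$, and $\Pi\phi=\phi-\langle\phi\rangle$.

### 2.3 spaces of analytic functions

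For $r\in[r_0,2r_0]$, let $H^s_r$ be the space of functions on $\mathbb R\times\mathbb T$ for which the following norm is finite:
$$\|\phi\|_{s,r}^2=\sum_{n\in\mathbb Z}\int_{\mathbb R}\cosh(2r\eta)\cosh(2rn)(1+\eta^2+n^2)^s|\hat\phi(\eta,n)|^2d\eta=\frac14\sum_{\pm,\pm}\|\phi(\cdot\pm ir,\cdot\pm ir)\|_{H^s}^2 .$$
We write $\|\phi\|_s$ when $r$ is clear from the context.

By Cauchy's estimates, multiplication by a bounded holomorphic function $\mu(z)$ on $S$ has norm at most $C\sup_S|\mu|$ on $H^s_r$, for $0\le s\le4$. Since
$$J^{-1}(\omega\phi)_z=\Big(\frac{\omega}{J}\phi\Big)_z+\frac{J_z}{J}\,\frac{\omega}{J}\phi,$$
it follows that
$$\|J^{-1}(\omega\phi)_z\|_s\le Ct^{\nu-1}\|\phi\|_{s+1},\qquad0\le s\le3. \tag{6}$$

The usual Sobolev product inequalities in dimension two, applied to each of the four translates, give
$$\|\phi\psi\|_s\le C\big(\|\phi\|_s\|\psi\|_2+\|\phi\|_2\|\psi\|_s\big)\quad(2\le s\le4),\qquad\|\phi\psi\|_{1/2}\le C\|\phi\|_{3/2}\|\psi\|_{1/2}. \tag{7}$$

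Let $F$ be one of the functions listed in Lemma 2.2(i), or one of their derivatives. If $\|\zeta\|_2$ is small, summing the Taylor series of $F$ at $U$ with the help of (7) yields
$$F(U+\omega\zeta)=F(U)+\omega F'(U)\zeta+\omega^2Q_F,\qquad\|Q_F\|_s\le C\|\zeta\|_2\|\zeta\|_s\quad(2\le s\le4). \tag{8}$$

### 2.4 resolution of Darcy's law

**Lemma 2.3.** *For small $\tau$, the operator $\partial_Y^2+\mathcal D^2$ has an inverse $\mathcal G$ on functions of zero mean in $Y$, which commutes with $\partial_Y$ and $\mathcal D$. For $i+j\le2$ and $0\le s\le4$, the operator $\partial_Y^i\mathcal D^j\mathcal G$ has norm at most $C$ on $H^s_r$.*

*Proof.* On the Fourier mode $n\ne0$, the operator equals $(\mathcal D-n)(\mathcal D+n)$. Moreover, $\mathcal D(\mathcal D+n)^{-1}=1-n(\mathcal D+n)^{-1}$. It is therefore enough to bound $n(\mathcal D+n)^{-1}$ in $H^s$ of each line $\operatorname{Im}z=\text{const}\in[-2r_0,2r_0]$, uniformly in $n\neq0$, and to check that it preserves holomorphy. We treat $n>0$; for $n<0$ one integrates from $+\infty$ instead.

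The equation $(\mathcal D+n)\phi=nF$ reads $\phi'+p\phi=p_0F$, where $p_0=nJ/\delta$ and $p=p_0+\omega_z/\omega$. Since $\delta L/\tau\to0$, we have $|p_0|\ge8$ and $\operatorname{Re}p\ge|p_0|/2$. No nonzero solution of the homogeneous equation is in $L^2$. A particular solution is
$$\phi(z)=\int_{-\infty}^z\exp\Big(-\int_{z'}^zp\Big)\,p_0(z')F(z')\,dz',$$
with integrals taken along horizontal lines. This formula preserves holomorphy in strips.

The kernel is bounded by $|p_0(z')|\exp(-\frac12\int_{z'}^z|p_0|)$. Its integral in $z'$ is at most $2$. Its integral in $z$ is at most $4$, because
$$|p_0(z')|\le|p_0(z)|e^{2|z-z'|}\le|p_0(z)|\exp\Big(\frac14\int_{z'}^z|p_0|\Big).$$
Schur's test gives $\|\phi\|_{L^2}\le3\|F\|_{L^2}$.

If $F\in H^j$ with $j\le4$, the differential equation shows that $\phi\in H^{j+1}$. The coefficients of $\mathcal D$ and their derivatives are $O(\delta L/\tau)$, so $\|[\partial_z^j,\mathcal D]\phi\|_{L^2}\le C(\delta L/\tau)\|\phi\|_{H^j}$. We apply the $L^2$ bound to the differentiated equations and absorb the commutators. This gives $\|\phi\|_{H^j}\le C\|F\|_{H^j}$, and interpolation gives the other values of $s$. $\square$

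For a field of the form (5), Darcy's law is equivalent to
$$\partial_y\Big(\frac{v_1}{\lambda(u)}-h(u)\Big)=\partial_x\Big(\frac{v_2}{\lambda(u)}\Big).$$
The pressure is then periodic, because $v_2/\lambda(u)$ is odd in $y$. After multiplication by $\delta\lambda(U)/\omega$, this equation becomes
$$\partial_Y\big((1+m)\Psi_Y-Z\big)=-(\mathcal D-d_0)\big((1+m)\mathcal D\Psi\big), \tag{9}$$
where
$$m=\frac{\lambda(U)}{\lambda(u)}-1,\qquad Z=\lambda(U)\frac{h(u)-h(U)}\omega,\qquad d_0=\frac{\delta\,\lambda'(U)U'}{J\lambda(U)}=O(\delta/\tau).$$

**Proposition 2.4.** *There exists $\theta_1>0$ with the following property, for small $\tau$. Let $\zeta\in H^{7/2}_r$ be real and even in $Y$, with $\|\zeta\|_3<\theta_1$. Then (9) has a unique odd solution with $\Psi_Y,\mathcal D\Psi\in H^2_r$. This solution is real, and*
$$\|\Psi\|_s+\|\Psi_Y\|_s+\|\mathcal D\Psi\|_s\le C\|\zeta\|_s,\qquad2\le s\le\tfrac72. \tag{10}$$
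*Moreover,*
$$\Psi_Y=(\lambda h')(U)\,\Pi\zeta+\omega Q_1+Q_2,\qquad\|Q_1\|_{5/2}\le C\|\zeta\|_3^2,\quad\|Q_2\|_{5/2}\le C\tau^{2\nu}L\|\zeta\|_{7/2}. \tag{11}$$

*Proof.* By (8), $\|m/\omega\|_s+\|Z\|_s\le C\|\zeta\|_s$. Equation (9) is equivalent to $\Psi=\mathcal G\partial_YZ+\mathcal T\Psi$, where
$$\mathcal T\Psi=\mathcal G\big[-\partial_Y(m\Psi_Y)-\mathcal D(m\mathcal D\Psi)+d_0(1+m)\mathcal D\Psi\big].$$
Let $N_s(\Psi)=\|\Psi_Y\|_s+\|\mathcal D\Psi\|_s$, which controls $\|\Psi\|_s$ for odd $\Psi$. For small $\theta_1$ and $\tau$, Lemma 2.3 and (7) give $N_s(\mathcal G\partial_YZ)\le C\|\zeta\|_s$ and
$$N_2(\mathcal T\Psi)\le\tfrac12N_2(\Psi),\qquad N_s(\mathcal T\Psi)\le\tfrac12N_s(\Psi)+C\|\zeta\|_sN_2(\Psi).$$
The Neumann series thus converges for each $N_s$. This proves existence, uniqueness and (10).

By (7) and (10), the right-hand side of (9) is bounded in $H^{5/2}_r$ by $C(\delta L/\tau)\|\zeta\|_{7/2}$. Let $Q_2$ be its primitive in $Y$ with zero mean. Then $\Psi_Y=\Pi Z-\Pi(m\Psi_Y)+Q_2$. This is (11), with $Q_1=\Pi\big(\lambda(U)Q_h-(m/\omega)\Psi_Y\big)$. $\square$

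### 2.5 a uniform estimate

Set $K=K_0+4$, and let $0\le\varepsilon\le\tau^K$. Since $X_t=f'(U)$, the saturation equation divided by $\omega$ reads
$$\zeta_t+\gamma A\zeta+W\,\frac{U'+(\omega\zeta)_z}J-c'(u)\frac{(\omega\Psi)_z}J\zeta_Y=\frac\varepsilon\omega\Delta\varphi(u),$$
where
$$W=\frac{f'(u)-f'(U)}\omega+c'(u)\Psi_Y .$$
By (8), (10), (11) and the definition of $\Gamma$, we have $\|W\|_{5/2}\le C\|\zeta\|_3$ and
$$W=f''(U)\big(\zeta-\Gamma(U)\Pi\zeta\big)+\omega Q_3+c'(U)Q_2,\qquad\|Q_3\|_{5/2}\le C\|\zeta\|_3^2 .$$

With $B_1=\varepsilon\varphi'(u)/J^2$ and $B_2=\varepsilon\varphi'(u)/\delta^2$, the capillary term equals $\mathcal V+\mathcal V_1$, where
$$\mathcal V=(B_1\zeta_z)_z+(B_2\zeta_Y)_Y,\qquad\mathcal V_1=\frac{(\omega J)_z}{\omega J}B_1\zeta_z+\frac\varepsilon{\omega J}\Big(\frac{\varphi'(u)}J(U'+\omega_z\zeta)\Big)_z .$$

We now use the identities $f''(U)U'/J=A$ and $1+\gamma-\Gamma(U)=M\chi$. The equation becomes
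$$\zeta_t+M\chi A\,\Pi\zeta+(1+\gamma)A\,\langle\zeta\rangle=\mathcal V+\mathcal N, \tag{12}$$
with
$$\mathcal N=-\frac\omega JU'Q_3-\frac{U'}Jc'(U)Q_2-W\frac{(\omega\zeta)_z}J+c'(u)\frac{(\omega\Psi)_z}J\zeta_Y+\mathcal V_1 .$$
The linear growth has disappeared: both linear terms on the left of (12) are damping terms.

**Proposition 2.5 (uniform existence).** *There exist $b_0>0$ and $\theta_0>0$ with the following property. Let $0<\theta\le\theta_0$, let $\tau$ be small enough depending on $\theta$, and let $0\le\varepsilon\le\tau^K$. Then the system (9), (12) has a real classical solution on $[0,T]$, with $\zeta$ even in $Y$ and*
$$\zeta(0)=\theta\zeta_0,\qquad\zeta_0=b_0\,\rho'(z)\cos Y .$$
*It satisfies $\|\zeta(t)\|_{s,r_0}\le C_s\theta$ for all $s$, $|\zeta_t|\le C\theta/t$, and*
$$|\Pi\zeta-\theta\zeta_0|\le C\theta^2\qquad\text{for }0\le t\le T,\ -1\le z\le1. \tag{13}$$

*Proof.* Throughout, we assume that $\tau^\nu L\le\theta^2$.

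*Step 1: the damping terms.* For $\kappa\in(0,1]$, define
$$(\phi,\psi)_r=\frac14\sum_{\pm,\pm}\ \sum_{i+j\le3}\kappa^{2i}\operatorname{Re}\int\partial_z^i\partial_Y^j\phi\ \overline{\partial_z^i\partial_Y^j\psi},$$
where the integrals are over the four sets $\operatorname{Im}z=\pm r$, $\operatorname{Im}Y=\pm r$.

Let $\mu$ be $M\chi A$ or $(1+\gamma)A$. By Lemma 2.2(ii), $\operatorname{Re}\mu\geq|\mu|/2$ and $\mu_z/\mu$ is bounded in $S$. Cauchy's estimates then give $|\partial_z^i\mu|\le C\operatorname{Re}\mu$ for $i\le3$ and $|\operatorname{Im}z|\le2r_0$. By the Leibniz formula and the Cauchy–Schwarz inequality,
$$(\mu\phi,\phi)_r\ge\frac{1-C\kappa}4\sum_{\pm,\pm}\ \sum_{i+j\le3}\kappa^{2i}\int\operatorname{Re}\mu\,|\partial_z^i\partial_Y^j\phi|^2 .$$
We fix $\kappa$ so that $C\kappa\le1$. The projection $\Pi$ is orthogonal and commutes with $\mu$, so both damping terms in (12) have a nonnegative product with $\zeta$.

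The quantity $(\phi,\phi)_r$ is equivalent to $\|\phi\|_{3,r}^2$. We choose $b_0$ so that $(\zeta_0,\zeta_0)_{2r_0}=1$. Differentiation in $r$ multiplies the Fourier weight by $2\eta\tanh(2r\eta)+2n\tanh(2rn)$. Hence there is $\mu_0>0$ such that
$$\partial_r(\phi,\phi)_r\ge\mu_0\|\phi\|_{7/2,r}^2-(\phi,\phi)_r . \tag{14}$$

*Step 2: the term $\mathcal N$.* Suppose that $(\zeta,\zeta)_r\le4\theta^2$. We bound the five terms of $\mathcal N$ in $H^{5/2}_r$.

- The first is at most $Ct^{\nu-1}\theta^2$.
- Since $|U'/J|\le C/(t+\tau)$ and $\tau^\nu/(t+\tau)\le t^{\nu-1}$, the second is at most $C\tau^\nu L\,t^{\nu-1}\|\zeta\|_{7/2}$.
- By (6), the third is at most $C\theta t^{\nu-1}\|\zeta\|_{7/2}$.
- By (6) and (7), the fourth is at most $Ct^{\nu-1}\big(\|\Psi\|_{7/2}\|\zeta\|_3+\|\Psi\|_3\|\zeta\|_{7/2}\big)$. By (10), this is at most $C\theta t^{\nu-1}\|\zeta\|_{7/2}$.
- Since $\|U'\|_{7/2}\le C$, the fifth is at most $C\varepsilon\tau^{-K_0-2}L(1+\|\zeta\|_{7/2})\le C\tau(1+\|\zeta\|_{7/2})$.

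Altogether,
$$\|\mathcal N\|_{5/2}\le C\theta t^{\nu-1}\big(\|\zeta\|_{7/2}+\theta\big). \tag{15}$$
We also have $|(\mathcal N,\zeta)_r|\le C\|\mathcal N\|_{5/2}\|\zeta\|_{7/2}$.

*Step 3: the term $\mathcal V$.* For small $\theta$, Lemma 2.2(ii) shows that $\operatorname{Re}B_1\ge0$ and $\operatorname{Re}B_2\geq0$ on the four sets of integration. Let $(B,\partial)$ be $(B_1,\partial_z)$ or $(B_2,\partial_Y)$, and let $\partial^\alpha$ be a derivative of order at most $3$. Integrating by parts,
$$\operatorname{Re}\int\partial^\alpha\partial(B\partial\zeta)\,\overline{\partial^\alpha\zeta}\le-\int\operatorname{Re}B\,|\partial^\alpha\partial\zeta|^2+C\big\|[\partial^\alpha,B]\partial\zeta\big\|_{1/2}\|\zeta\|_{7/2}.$$

By (8), $B$ is the sum of a holomorphic function of $z$ bounded by $C\tau$ in $S$, and of a function $\tilde B$ with $\|\tilde B\|_s\le C\tau\|\zeta\|_s$. The first part contributes at most $C\tau\|\zeta\|_{7/2}$ to the norm of the commutator. The second contributes products $\nabla^i\tilde B\,\nabla^j\zeta$ with $1\le i,j\le3$ and $i+j\le4$. By the second inequality in (7), each of these is bounded in $H^{1/2}_r$ by $C\tau\|\zeta\|_3\|\zeta\|_{7/2}$. Therefore
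$$(\mathcal V,\zeta)_r\le C\tau\|\zeta\|_{7/2}^2 .$$

*Step 4: the radius of analyticity.* Let $r(t)$ decrease from $r(0)=2r_0$, and put $\mathcal E(t)=(\zeta(t),\zeta(t))_{r(t)}$. As long as $\mathcal E\le4\theta^2$ and $r\geq r_0$, Steps 1–3 give
$$\mathcal E'\le r'\big(\mu_0\|\zeta\|_{7/2}^2-\mathcal E\big)+C_1\theta t^{\nu-1}\big(\|\zeta\|_{7/2}^2+\theta^2\big).$$
We choose $r(t)=2r_0-C_1\theta t^\nu/(\mu_0\nu)$, so that $\mathcal E'\le C\theta^3t^{\nu-1}$. Since $\mathcal E(0)\le\theta^2$, for small $\theta_0$ we obtain
$$r(t)\ge\tfrac32r_0\quad\text{and}\quad\mathcal E(t)\le2\theta^2\qquad\text{on }[0,T].$$
In particular, $\|\zeta(t)\|_{s,r_0}\le C_s\theta$ for every $s$.

*Step 5: existence.* Let $\mathbb P_N$ be the Fourier projection onto $\eta^2+n^2\le N^2$. Apply $\mathbb P_N$ to the datum and to all terms of (12), with $\zeta=\mathbb P_N\zeta$ and with $\Psi$ given by Proposition 2.4. For fixed $\tau$ and $N$, this is an ordinary differential equation in a Hilbert space of real even functions. Its right-hand side is continuous in $t$ and locally Lipschitz in $\zeta$ on the set $\|\zeta\|_{3,r_0}<\theta_1$.

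The projection $\mathbb P_N$ is orthogonal for every $(\cdot,\cdot)_r$, so Steps 1–4 apply to the solution $\zeta_N$. It therefore exists on $[0,T]$, with bounds independent of $N$. The equation gives equicontinuity in time. A subsequence thus converges locally uniformly, together with all its space derivatives. By (10) and the uniqueness in Proposition 2.4, $\Psi_N(t)$ converges weakly to the solution of (9) associated with the limit. The limit solves (12), and it is classical because all terms other than $\zeta_t$ are continuous.

*Step 6: persistence of the oscillation.* Using (15) with $r=r_0$, we get $|\mathcal V+\mathcal N|\le C\theta^2t^{\nu-1}$ pointwise. This gives the bound on $\zeta_t$. For real $z$, the function $\Pi\zeta$ solves
$$\partial_t\Pi\zeta+M\chi A\,\Pi\zeta=O(\theta^2t^{\nu-1}),\qquad\text{with }\chi A\ge0 .$$
If $|z|\le1$, then $\int_0^T\chi A\,dt=\chi\log(J_T/\tau)\le C\tau L\le C\theta^2$. Integrating this scalar equation gives (13). $\square$

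## 3. Loss of compactness

We now prove Theorem 1.2. Fix a small $\theta\le\theta_0$ and take $\tau=\varepsilon^{1/K}$. Let $(u^\varepsilon,v^\varepsilon)$ be given by (5) and Proposition 2.5. It is well defined on $\Omega$ because $1/\delta$ is an integer.

### 3.1 the initial data

With $z=x/\tau$, the initial datum is
$$u_0^\varepsilon=U(z)+\theta b_0\,\omega(0,z)\rho'(z)\cos(y/\delta).$$
The last term and its $z$-derivative are bounded by $C\tau^{3\nu}\rho'(z)$, whereas $U'\ge\rho'/C$. Hence $u_0^\varepsilon$ increases from $u_\ell$ to $u_r$. Moreover,
$$\|u_0^\varepsilon-u_0\|_{L^1}\le C\tau L,\qquad\|\partial_yu_0^\varepsilon\|_{L^1}\le C\tau^{1+3\nu}/\delta\le C\tau^\nu .$$
This gives (1) with $\sigma=\nu/(2K)$.

For fixed $\varepsilon$, both $\nabla u^\varepsilon$ and $v^\varepsilon$ are bounded in $L^2\cap L^\infty$. The maximum principle shows that $u^\varepsilon$ takes its values in $I$. So $(u^\varepsilon,v^\varepsilon)$ is a solution in the sense of Definition 1.1, and it is the only one by Lemma 2.1.

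### 3.2 persistence of the fingers

By Lemma 2.2, (6) and Proposition 2.5,
$$|\partial_tu^\varepsilon|+|\partial_xu^\varepsilon|\le C/t . \tag{16}$$
The means $\langle u^\varepsilon\rangle$ are therefore relatively compact for locally uniform convergence on $(0,T]\times\mathbb R$. The function $\Pi u^\varepsilon$ is bounded and has zero mean on each period $2\pi\delta$. It thus tends to $0$ weakly-star, at each time.

Let $\mathcal C$ be the cone $a_*(-\frac12)<x/t<a_*(\frac12)$. By (4), each point of $\mathcal C$ corresponds to $|z|\le1$ once $\varepsilon$ is small. For such $z$ we have $J_T\ge1/C$ and $J/J_T\geq t/T$, so that $\omega\ge t^{K_0}/C$. For small $\theta$, estimate (13) gives
$$\liminf_{\varepsilon\to0}\ \langle|\Pi u^\varepsilon|\rangle(t,x)\ge\theta\,t^{K_0}/C\qquad\text{in }\mathcal C. \tag{17}$$

If a sequence $u^{\varepsilon_n}$ converged strongly, then $\Pi u^{\varepsilon_n}$ would converge strongly, and its limit would be $0$. By Fatou's lemma this contradicts (17), both at a fixed time and in space-time. This proves (a).

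### 3.3 the equation satisfied by the weak limit

Let $\bar u$ be a weak-star cluster point. It does not depend on $y$, and along a subsequence $\langle u^\varepsilon\rangle\to\bar u$ locally uniformly for $t>0$. Define
$$\Sigma^\varepsilon=\langle f(u^\varepsilon)\rangle-f(\langle u^\varepsilon\rangle)+\langle c(u^\varepsilon)v_1^\varepsilon\rangle .$$
Since $\langle v_1^\varepsilon\rangle=0$, Taylor's formula and (11) give
$$\Sigma^\varepsilon=\omega^2\Big[f''(U)\big(\tfrac12-\Gamma(U)\big)\big\langle(\Pi\zeta)^2\big\rangle+O(\theta^3)\Big]. \tag{18}$$
In particular $|\Sigma^\varepsilon|\le C\theta^2\omega^2$, and we may assume that $\Sigma^\varepsilon\to\Sigma$ weakly-star. Averaging $(\mathcal P^\varepsilon)$ in $y$ and passing to the limit, we find
$$\partial_t\bar u+\partial_xf(\bar u)=-\partial_x\Sigma . \tag{19}$$

For $|z|\le1$ we have $\Gamma(U)>1$. By (13) and (18), for small $\theta$,
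$$\Sigma\le-\theta^2t^{2K_0}/C\qquad\text{a.e. in }\mathcal C. \tag{20}$$

If instead $x/t\notin f'(I)$, then $\tau|z|=|x-ta(z)|$ is bounded from below. Hence $|z|-2L\to\infty$ and $a'(z)\to0$, so that $\omega\le J_T\to0$. It follows that $\Sigma=0$ outside the fan. Together with (20), this shows that $\partial_x\Sigma$ does not vanish identically on any strip $(t_1,t_2)\times\mathbb R$.

Suppose that $(\bar u,v)$ solved $(\mathcal P^0)$ on some time interval. Since $\bar u$ does not depend on $y$, identity (3) would give $v=0$. The left-hand side of (19) would then vanish on that interval, which is a contradiction. This proves (b).

Finally, $\bar u$ determines $\Sigma$ through (19), because $\Sigma$ vanishes for large $|x|$. We have shown that $\theta^2/C\le\|\Sigma\|_{L^\infty}\le C\theta^2$. A sequence of values of $\theta$ decreasing fast enough therefore gives pairwise different cluster points. This proves (c), and completes the proof of Theorem 1.2. $\square$

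**Remark 3.1 (process solutions).** By (16) and Proposition 2.5, the functions $u^\varepsilon(t,x,\delta Y)$ converge along a subsequence to a function $\mathbf u(t,x,Y)$ which is locally Lipschitz for $t>0$. Let $\psi$ be a weak limit of $\omega\Psi$. Since $\delta\to0$ and $\varepsilon/\delta^2\to0$,
$$\partial_t\mathbf u+\partial_x\big(f(\mathbf u)+c(\mathbf u)\psi_Y\big)-\partial_Y\big(c(\mathbf u)\psi_x\big)=0,\qquad\partial_Y\Big(\frac{\psi_Y}{\lambda(\mathbf u)}-h(\mathbf u)\Big)=0 .$$
This is a transverse equilibrium model of the kind derived formally by Yortsos [18]. The variable $Y$ plays the role of the process variable of [3, 7]. In [3], a uniqueness theorem shows that the limit does not depend on that variable. Here, by (17), it does.

**Remark 3.2 (other approximations).** Proposition 2.5 allows $\varepsilon=0$. Letting $\tau\to0$ then gives classical solutions $u_\tau$ to $(\mathcal P^0)$ which have properties (a) and (b). Consider any regularization or numerical method which converges to $u_\tau$ in $L^1_{loc}$ when started from $u_\tau(0)$, for each fixed $\tau$. By a diagonal argument, it also loses compactness for some family of data converging to $u_0$ in $L^1$.

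## 4. Convergence below the threshold

We prove Theorem 1.3, with $\varsigma=1$. For a smooth function $F$ on $I$, and for $u\in I$ and $\xi\in\mathbb R$, set
$$[F]=F(u)-F(R(\xi)),\qquad\Phi_F(u,\xi)=\int_{R(\xi)}^u\big(f'(w)-\xi\big)F'(w)\,dw .$$
Since $(f'(R)-\xi)R'=0$, we have $\partial_\xi\Phi_F=-[F]$.

Let $E=\Phi_{\mathrm{id}}=[f]-\xi[u]$. The inequality $(f'(R)-\xi)(u-R)\ge0$ gives
$$E\ge f(u)-f(R)-f'(R)(u-R)\ge(u-R)^2/C . \tag{21}$$
If $|\xi|=\Lambda\ge2\max_I|f'|$, then $E\ge\Lambda|u-R|/2$. We can therefore fix $\Lambda$ so large that
$$\tfrac14k\lambda(u)[h]^2\le\tfrac12E\qquad\text{when }|\xi|=\Lambda. \tag{22}$$

Now let $\xi(t,x)$ be the projection of $x/(t+t_0)$ onto $[-\Lambda,\Lambda]$, and let $\Omega_t=\{|x|<\Lambda(t+t_0)\}$. Multiply the saturation equation by $f'(u)-\xi$. This is legitimate because $\nabla u\in L^2$ and $\partial_tu\in L^2_tH^{-1}$. We obtain
$$\begin{aligned}
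\partial_tE+\operatorname{div}\big(\Phi_fe_1+\Phi_cv&-\varepsilon(f'(u)-\xi)\nabla\varphi(u)\big)+\varepsilon f''(u)\varphi'(u)|\nabla u|^2\\
&=\frac{\mathbf 1_{\Omega_t}}{t+t_0}\big(-E-[c]v_1+\varepsilon\partial_x\varphi(u)\big).
\end{aligned}$$

The flux is square integrable. It therefore gives no contribution when we test with cut-off functions $\vartheta(x/n)$ and let $n\to\infty$. Hence $\mathcal H(t)=\int_\Omega E$ is finite, and
$$(t+t_0)\mathcal H'\le-\int_{\Omega_t}E-\int_{\Omega_t}[c]v_1+C\varepsilon . \tag{23}$$

By (3), the quantity $k\int_\Omega\big([h]v_1-|v|^2/\lambda(u)\big)$ vanishes, and we add it to the right-hand side of (23). In $\Omega_t$, inequalities (2) and (21) give
$$\big(k[h]-[c]\big)v_1-\frac{k|v|^2}{\lambda(u)}\le\frac{\lambda(u)}{4k}\big(k[h]-[c]\big)^2\le2\Theta E .$$
Outside $\Omega_t$, inequality (22) gives $k[h]v_1-k|v|^2/\lambda(u)\le E/2$. It follows that
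$$(t+t_0)\mathcal H'\le\beta\mathcal H+C\varepsilon .$$

Since $\mathcal H(0)\le C\|u(0)-R(x/t_0)\|_{L^1}\le Ct_0$ and $\varepsilon\le t_0$, Gronwall's lemma yields $\mathcal H(t)\le Ct_0^{1-\beta}(t+t_0)^\beta$. The theorem follows from (21) and the bound
$$\|R(x/(t+t_0))-R(x/t)\|_{L^2}^2\le\|R(x/(t+t_0))-R(x/t)\|_{L^1}\le Ct_0 .\qquad\square$$

## 5. Conclusion

In one dimension, vanishing capillarity selects one of the weak solutions of the Buckley–Leverett equation. In several dimensions the limit can leave this set altogether. Fingers of vanishing width and fixed amplitude carry an additional macroscopic flux $\Sigma$, and this flux is not determined by the limit of the initial data. Consequently, no estimate that implies compactness of the saturation can hold uniformly in $\varepsilon$ for data bounded in $BV$. For rarefaction waves of small amplitude, the two behaviors are separated by the value $\Gamma=1$.

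Our initial data depend on $\varepsilon$, as the approximate data do in the one-dimensional theory. We do not know whether compactness can also fail for a single fixed datum. Our results do not exclude the existence of entropy solutions to $(\mathcal P^0)$, and the case of unstable shocks is not treated here.
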